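\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{From Sobolev to CLR inequalities by a pointwise bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank, Lieb and Seiringer that Sobolev
and CLR inequalities are equivalent, with the same constants. The bound states
are counted by showing that a single explicit $L^2$ function dominates all of
them. No integral kernel or trace appears, and the Markov-type hypothesis of the
theorem is not needed.
\end{abstract}

\keywords{Schr\"odinger operator, Sobolev inequality, Nash inequality, bound states}

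\maketitle

\section{Introduction}

A Sobolev inequality for a kinetic energy $T$ says that $T-V$ has no bound state
if $\int V^\kappa$ is small. The inequality of Cwikel \cite{Cw}, Lieb \cite{Li}
and Rozenblum \cite{Ro} (CLR) says more: the number of bound states is always at
most a constant times $\int V^\kappa$. Levin and Solomyak \cite{LeSo} showed that
the first statement implies the second for Markov generators. Frank, Lieb and
Seiringer \cite{FLS} extended this to operators that are Markovian relative to a
weight, with the CLR constant within a factor $e^{\kappa-1}$ of the obvious lower
bound, and deduced Lieb--Thirring (LT) inequalities \cite{LiTh}. Our aim is a
simpler proof of their theorem.

We know of three earlier routes. The one that gives the factor $e^{\kappa-1}$ is
due to Li and Yau \cite{LiYa}, with a refinement from \cite{BRS}; see \cite{HPP}
for a recent use. It rests on a differential inequality for a heat trace. In the
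abstract setting one must first show that the heat kernel exists and that the
trace is finite. This is where \cite{LeSo,FLS} need the Markov property, and
\cite{FLS} arranges that property by a change of measure. The other two routes
start by converting the Sobolev inequality into a heat kernel bound, again by the
Markov property. One then applies either Lieb's trace formula \cite{Li,RoSo} or
the short argument of Rumin and Frank \cite{Ru,Fr}. Both lead to larger constants
in terms of the Sobolev constant.

The proof below follows the heat flow of one function instead of a trace. It
shows that the normalized bound states, in the Birman--Schwinger picture, all lie
below one square-integrable function, whose squared norm then bounds their number.
It uses the spectral theorem and the inequalities of H\"older and Jensen, once
each in the main estimate. It is given in full in Subsection~\ref{sec:proof}.

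Several ingredients are borrowed. The semigroup, and the weight $V^{\kappa/2}$ in
H\"older's inequality, are those of Li and Yau. Inserting an inverse power of the
generator to gain a factor $e$ is the idea of \cite{BRS}. The differential
inequality for a single solution is modeled on Nash's \cite{Na}. Wang \cite{Wa}
and Bakry, Bolley, Gentil and Maheux \cite{BBGM} obtain pointwise bounds from
weighted Nash inequalities when the weight is a Lyapunov function for the
semigroup. Our weight is an arbitrary non-negative $L^2$ function, so their
results do not apply. The step that we have not seen elsewhere is that no condition
on the weight is needed if it is replaced, in the conclusion, by its
\emph{time average} under the semigroup.

\section{Main results}

\subsection{The setup}

Throughout, $(X,dx)$ is a sigma-finite measure space, and $(\cdot,\cdot)$ and
$\|\cdot\|$ are the inner product and norm of $L^2(X)$. We consider a densely
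defined, closed, non-negative quadratic form $t$ in $L^2(X)$, with operator $T$.

\begin{assumption}[Positivity]
\hfill
\begin{enumerate}
\item $\dom t$ is invariant under complex conjugation, and
$t[u+iv]=t[u]+t[v]$ for real $u,v\in\dom t$.
\item For real $u\in\dom t$ one has $|u|\in\dom t$ and $t[|u|]\le t[u]$.
\end{enumerate}
\end{assumption}

These are the first two of the three conditions in \cite{FLS}. (Invariance under
conjugation is tacit there, as part of the Beurling--Deny criterion.) The third
condition asks for a weight $\omega>0$ such that $u\mapsto\min(u,\omega)$ does
not increase $t$, and for a density property. We do not impose it. It is noted in
\cite{FLS} that this condition can be dropped whenever the kernels can be obtained
in some other way.

For $V\ge0$ and $\tau\ge0$, let $N(-\tau,T-V)$ be the supremum of the dimensions
of the subspaces of $\dom t$ on which
\[
t[u]+\tau\|u\|^2<\int_X V|u|^2\,dx\qquad\text{for all } u\neq0 .
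\]
Under the Sobolev inequalities below, the potentials considered are
infinitesimally form bounded. By the variational principle, $N(-\tau,T-V)$ is
then the number of eigenvalues of $T-V$ below $-\tau$, with multiplicity.

\subsection{Main results}

All statements below are those of \cite{FLS}, without the third condition.

\begin{theorem}[Sobolev and CLR]\label{thm:clr}
Let $t$ satisfy the Assumption, let $\kappa>1$ and put $q=2\kappa/(\kappa-1)$.
The following are equivalent.
\begin{enumerate}
\item[(i)] For some $S>0$ and all $u\in\dom t$,
\begin{equation}\label{eq:sob}
t[u]\ge S\,\|u\|_q^2 .
\end{equation}
\item[(ii)] For some $L>0$ and all $0\le V\in L^\kappa(X)$,
\begin{equation}\label{eq:clr}
N(0,T-V)\le L\int_X V^\kappa\,dx .
\end{equation}
\end{enumerate}
The sharp constants satisfy $S^{-\kappa}\le L\le e^{\kappa-1}S^{-\kappa}$.
\end{theorem}

\begin{remark}
The estimate behind the theorem is the following. Think of
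$B=V^{-1/2}TV^{-1/2}$, and put $\sigma=(\kappa-1)/2$. Every normalized $\phi$ in
the spectral subspace $\{B\le1\}$ obeys
\[
|\phi|\le\frac{e^{\sigma}}{\sigma}\int_0^\sigma e^{-sB}(V/S)^{\kappa/2}\,ds
\qquad\text{a.e.};
\]
see \eqref{eq:point} for the precise version. The squared $L^2$ norm of the right
side is at most $e^{\kappa-1}S^{-\kappa}\int V^\kappa$.
\end{remark}

For eigenvalue moments, let $\gamma,\kappa>0$ with $p:=\gamma+\kappa>1$, and set
\[
q=\frac{2p}{p-1},\qquad \theta=\frac\kappa p,\qquad
c_\theta=\theta^{-\theta}(1-\theta)^{\theta-1}.
\]
Every pair $(q,\theta)\in(2,\infty)\times(0,1)$ arises in this way.

\begin{theorem}[Sobolev and weak LT]\label{thm:wlt}
Under the Assumption, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $S>0$ and all $u\in\dom t$,
\begin{equation}\label{eq:gn}
t[u]^\theta\,\|u\|^{2(1-\theta)}\ge S\,\|u\|_q^2 .
\end{equation}
\item[(ii)] For some $L>0$, all $\tau>0$ and all $0\le V\in L^p(X)$,
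\begin{equation}\label{eq:wlt}
N(-\tau,T-V)\le L\,\tau^{-\gamma}\int_X V^p\,dx .
\end{equation}
\end{enumerate}
The sharp constants satisfy $(c_\theta S)^{-p}\le L\le e^{p-1}(c_\theta S)^{-p}$.
\end{theorem}

\begin{corollary}[LT]\label{cor:lt}
Suppose that the Assumption and \eqref{eq:gn} hold, and let $L$ be as in
\eqref{eq:wlt}. For $\tilde\gamma=\gamma+\delta$ with $\delta>0$, and
$0\le V\in L^{\tilde\gamma+\kappa}(X)$,
\[
\Tr(T-V)_-^{\tilde\gamma}\le
\frac{\tilde\gamma^{\tilde\gamma+1}}{\gamma^\gamma\delta^\delta}\,
\frac{\Gamma(p+1)\Gamma(\delta)}{\Gamma(p+\delta+1)}\;
L\int_X V^{\tilde\gamma+\kappa}\,dx .
\]
\end{corollary}

\subsection{Inclusion of magnetic fields}

Let $t_A$ be a second densely defined, closed, non-negative form, with operator
$T_A$. Call it \emph{diamagnetic} with respect to $t$ if, whenever
$u\in\dom t_A$, $v\in\dom t$ and $0\le v\le|u|$, one has $|u|\in\dom t$,
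$v\sgn u\in\dom t_A$ and
\begin{equation}\label{eq:dia}
t[v,|u|]\le\re t_A[v\sgn u,u].
\end{equation}
Here $\sgn u=u/|u|$ where $u\ne0$, and $\sgn u=0$ elsewhere.

\begin{theorem}[Magnetic fields]\label{thm:mag}
Let $t$ satisfy the Assumption, and let $t_A$ be diamagnetic with respect to $t$.
If $t$ satisfies \eqref{eq:sob}, then $T_A$ satisfies \eqref{eq:clr} with
$L=e^{\kappa-1}S^{-\kappa}$. If $t$ satisfies \eqref{eq:gn}, then $T_A$ satisfies
\eqref{eq:wlt} with $L=e^{p-1}(c_\theta S)^{-p}$, and the bound of
Corollary~\ref{cor:lt} with this $L$.
\end{theorem}

\section{Illustrative examples}

\subsection{The Laplacian}
For $T=-\Delta$ in $\mathbb R^d$, $d\ge3$, Theorem~\ref{thm:clr} with $\kappa=d/2$
is the CLR inequality with the constant of \cite{BRS}. For $d=3$ this constant is
about $0.129$. Lieb's value $0.116$ is smaller, but it uses the explicit heat
kernel and not just the Sobolev constant.

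\subsection{Hardy--Lieb--Thirring inequalities}
Let $0<s<\min\{1,d/2\}$, and let $t$ be the closure of the form of
$(-\Delta)^s-\mathcal C_{s,d}|x|^{-2s}$ on $H^s(\mathbb R^d)$, where
$\mathcal C_{s,d}$ is the sharp Hardy constant. On $H^s$, replacing $u$ by $|u|$
does not raise the first term and does not change the second. The Assumption
follows by lower semicontinuity, with no need to identify a ground state $\omega$.
By \cite{FLS08}, \eqref{eq:gn} holds for $2<q<2d/(d-2s)$ with
$\theta=\frac ds(\frac12-\frac1q)$. Thus $\kappa=d/(2s)$, and
Corollary~\ref{cor:lt} recovers the LT inequalities of \cite{FLS08} for all
moments $\tilde\gamma>0$.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:clr}}\label{sec:proof}

The implication (ii)$\Rightarrow$(i) is the usual duality. If $V\ge0$ is bounded
and $L\int V^\kappa<1$, then $N(0,T-V)=0$, that is, $\int V|u|^2\le t[u]$ for all
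$u\in\dom t$. The supremum over these $V$ gives $L^{-1/\kappa}\|u\|_q^2\le t[u]$.

Now assume (i). Fix $\varepsilon>0$ and a bounded $W\in L^\kappa(X)$ with $W>0$
a.e., and define
\[
b[W^{1/2}u]:=t[u]+\varepsilon\|u\|^2,\qquad \dom b:=W^{1/2}\dom t .
\]
Multiplication by $W^{1/2}$ is bounded and injective, with dense range. Hence $b$
is densely defined and bounded below by $\varepsilon/\|W\|_\infty$, and it is
closed because $t$ is. Let $B$ be its operator; $B^{-1}$ is the
Birman--Schwinger operator. The form $b$ inherits the Assumption, so the first
Beurling--Deny criterion \cite[Sec.~1.3]{Da} gives
\begin{equation}\label{eq:pos}
|e^{-sB}f|\le e^{-sB}|f|\qquad(f\in L^2(X),\ s\ge0).
\end{equation}
(Indeed, for $f\ge0$ the unique minimizer $(1+sB)^{-1}f$ of
$\|\phi-f\|^2+s\,b[\phi]$ is non-negative, since $|\re\phi|$ does at least as well
as $\phi$. So $e^{-sB}=\lim_n(1+sB/n)^{-n}$ preserves positivity, which is
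\eqref{eq:pos}.) Put
\[
\sigma:=\frac{\kappa-1}2,\qquad g:=(W/S)^{\kappa/2}\in L^2(X),\qquad
G:=\frac1\sigma\int_0^\sigma e^{-sB}g\,ds .
\]
Then $G\ge0$ and $\|G\|\le\|g\|$.

\medskip\noindent\emph{Step 1. A Nash inequality.} For $0\ne h\in L^2(X)$,
\begin{equation}\label{eq:nash}
\|B^{-1/2}h\|^{2\sigma+1}\le(g,|h|)\,\|h\|^{2\sigma}.
\end{equation}
To see this, write $B^{-1}h=W^{1/2}u$ and $r=\|B^{-1/2}h\|$. By \eqref{eq:sob},
$S\|u\|_q^2\le b[B^{-1}h]=r^2$. H\"older's inequality with
$\frac1\kappa+\frac1q+\frac1q=1$ gives
\[
r^2=(h,W^{1/2}u)
\le\int_X(g|h|)^{1/\kappa}\,|h|^{2/q}\,S^{1/2}|u|\,dx
\le(g,|h|)^{1/\kappa}\,\|h\|^{2/q}\,r .
\]
Divide by $r$ and raise to the power $\kappa=2\sigma+1$.

\medskip\noindent\emph{Step 2. The heat flow.} For $f\in L^2(X)$,
\begin{equation}\label{eq:flow}
\|B^{-1/2}e^{-\sigma B}f\|\le(G,|f|).
\end{equation}
Let $f\neq0$, and set
\[
f_s=e^{-sB}f,\qquad r(s)=\|B^{-1/2}f_s\|,\qquad \beta(s)=(e^{-sB}g,|f|).
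\]
By the spectral theorem, $r>0$ and $(r^2)'=-2\|f_s\|^2$. By \eqref{eq:pos},
$(g,|f_s|)\le\beta(s)$. So \eqref{eq:nash} with $h=f_s$ shows that $\beta>0$ and
\[
\big(r^{-1/\sigma}\big)'=\frac1\sigma\,\frac{\|f_s\|^2}{r^{2+1/\sigma}}
\ge\frac1\sigma\,\beta^{-1/\sigma}.
\]
Integrate over $[0,\sigma]$, drop $r(0)^{-1/\sigma}$, and use Jensen's inequality:
\[
r(\sigma)^{-1/\sigma}\ge\frac1\sigma\int_0^\sigma\beta^{-1/\sigma}\,ds
\ge\Big(\frac1\sigma\int_0^\sigma\beta\,ds\Big)^{-1/\sigma}=(G,|f|)^{-1/\sigma}.
\]
This is \eqref{eq:flow}.

\medskip\noindent\emph{Step 3. Counting.} Let $\mathcal E$ be the spectral
subspace of $B$ for $[0,1]$. For $\phi\in\mathcal E$ and $f\in L^2(X)$,
\eqref{eq:flow} gives
\[
|(\phi,f)|=\big|\big(B^{1/2}e^{\sigma B}\phi,\,B^{-1/2}e^{-\sigma B}f\big)\big|
\le e^\sigma\|\phi\|\,(G,|f|).
\]
Taking $f=\phi\,1_{\{|\phi|>e^\sigma\|\phi\|G\}}$, we find
\begin{equation}\label{eq:point}
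|\phi|\le e^\sigma\|\phi\|\,G\quad\text{a.e.},\qquad\text{for every }\phi\in\mathcal E .
\end{equation}
Such a bound limits the dimension, by a classical argument (compare
Grothendieck's theorem in \cite[Thm.~5.2]{Rud}). Let
$\phi_1,\dots,\phi_n\in\mathcal E$ be orthonormal. For $x$ outside one null set,
$|\sum_jc_j\phi_j(x)|\le e^\sigma|c|\,G(x)$ holds for a countable dense set of
$c\in\mathbb C^n$, and hence for all $c$. The choice $c_j=\overline{\phi_j(x)}$
gives $\sum_j|\phi_j(x)|^2\le e^{2\sigma}G(x)^2$. Integrating, we obtain
\begin{equation}\label{eq:dim}
\dim\mathcal E\le e^{2\sigma}\|g\|^2=e^{\kappa-1}S^{-\kappa}\int_XW^\kappa\,dx .
\end{equation}

\medskip\noindent\emph{Step 4. General potentials.} Let $0\le V\in L^\kappa(X)$,
and let $M\subset\dom t$ be a finite-dimensional space on which
$t[u]<\int V|u|^2$ for $u\ne0$. By sigma-finiteness, $V$ is a limit in $L^\kappa$
of bounded, a.e.\ positive functions $W$. Since $M\subset L^q(X)$ and the unit
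sphere of $M$ is compact, $t[u]+\varepsilon\|u\|^2<\int W|u|^2$ on
$M\setminus\{0\}$ once $\varepsilon$ and $\|W-V\|_\kappa$ are small. This says that
$b[\phi]<\|\phi\|^2$ for $0\neq\phi\in W^{1/2}M$. No such $\phi$ is orthogonal to
$\mathcal E$, so $\dim M\le\dim\mathcal E$. Letting $W\to V$ in \eqref{eq:dim}
proves \eqref{eq:clr} with $L=e^{\kappa-1}S^{-\kappa}$. \qed

\subsection{Proof of Theorem \ref{thm:wlt}}
We use the scaling argument of \cite{FLS}. For $\tau>0$ the form
$t_\tau[u]=\tau^{\theta-1}(t[u]+\tau\|u\|^2)$, with operator $T_\tau$, satisfies
the Assumption, and
\[
\inf_{\tau>0}t_\tau[u]=c_\theta\,t[u]^\theta\|u\|^{2(1-\theta)},\qquad
N(-\tau,T-V)=N(0,T_\tau-\tau^{\theta-1}V).
\]
Thus \eqref{eq:gn} says that every $t_\tau$ satisfies \eqref{eq:sob} with constant
$c_\theta S$. Since $(1-\theta)p=\gamma$, \eqref{eq:wlt} says that every $T_\tau$
satisfies \eqref{eq:clr} with exponent $p$ and constant $L$. Now apply
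Theorem~\ref{thm:clr} with $p$ in place of $\kappa$. \qed

\subsection{Proof of Corollary \ref{cor:lt}}
This is the argument of \cite{LiTh}. For $0<a<1$ we have $V\le a\tau+(V-a\tau)_+$,
so $N(-\tau,T-V)\le N(-(1-a)\tau,T-(V-a\tau)_+)$. By \eqref{eq:wlt},
\begin{align*}
\Tr(T-V)_-^{\tilde\gamma}
&=\tilde\gamma\int_0^\infty N(-\tau,T-V)\,\tau^{\tilde\gamma-1}\,d\tau\\
&\le\frac{\tilde\gamma L}{(1-a)^\gamma}
\int_X\int_0^\infty(V-a\tau)_+^p\,\tau^{\delta-1}\,d\tau\,dx\\
&=\frac{\tilde\gamma L}{(1-a)^\gamma a^\delta}\,
\frac{\Gamma(p+1)\Gamma(\delta)}{\Gamma(p+\delta+1)}\int_XV^{p+\delta}\,dx .
\end{align*}
Choose $a=\delta/\tilde\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:mag}}
Assume \eqref{eq:sob}, and construct $b_A$ and $B_A$ from $t_A$ as $b$ and $B$ were
constructed from $t$. Taking $v=|u|$ in \eqref{eq:dia} shows that $t_A$ satisfies
\eqref{eq:sob}, so Step~1 applies to $B_A$. The substitute for \eqref{eq:pos} is
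\begin{equation}\label{eq:domin}
|e^{-sB_A}f|\le e^{-sB}|f| .
\end{equation}
Given this, Steps 2--4 hold with $B_A$ in place of $B$, except that $\beta$ and
$G$ are still defined using $B$.

Inequality \eqref{eq:domin} is the standard domination theorem \cite{HSU,Si}; here
is the argument. The forms $k=(\cdot,\cdot)+s\,b$ and $k_A=(\cdot,\cdot)+s\,b_A$
inherit \eqref{eq:dia}. Let $\phi=(1+sB_A)^{-1}f$, $w=(1+sB)^{-1}|f|\ge0$ and
$z=|\phi|-w$. Then $z_+\in\dom b$ and $0\le z_+\le|\phi|$, so
\[
k[z_+,|\phi|]\le\re k_A[z_+\sgn\phi,\phi]=\re(z_+\sgn\phi,f)\le(z_+,|f|)=k[z_+,w].
\]
Thus $k[z_+,z]\le0$. Also $4k[z_+,z_-]=k[|z|]-k[z]\le0$. Adding, we get
$k[z_+]\le0$, that is, $|\phi|\le w$. Iterating this resolvent bound with $s/n$ in
place of $s$ and letting $n\to\infty$ gives \eqref{eq:domin}.

If instead \eqref{eq:gn} holds, apply what was just proved to $t_\tau$ and
$\tau^{\theta-1}(t_A+\tau\|\cdot\|^2)$, which again satisfy \eqref{eq:dia}. This
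gives \eqref{eq:wlt} for $T_A$, and the proof of Corollary~\ref{cor:lt} uses
nothing else. \qed

\end{document}
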